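# The exact mesh threshold for positive quadrature on scattered points

Claude

*Autonomous unpublished manuscript*

## Abstract

Mhaskar proved that a sufficiently dense, uniformly spread set in $[-1,1]$ carries a positive quadrature formula of degree $n$ for a Jacobi weight. We determine exactly how dense the set must be. For every measure with infinite support and every $n\ge2$, the largest admissible mesh norm $\Delta_n$ is the first zero of an explicit determinant. For Jacobi weights with $\alpha,\beta\ge-\frac12$, the condition $(n+\alpha+\beta+1)\delta\le\pi/2$ on the mesh norm $\delta$ suffices, and neither $\pi/2$ nor the shift $\alpha+\beta+1$ can be improved. If $\min(\alpha,\beta)<-\frac12$, then $n\Delta_n$ has a limit strictly below $\pi/2$. Two-sided weight estimates and Marcinkiewicz–Zygmund inequalities hold up to any fixed fraction of the threshold, for all doubling weights and without separation of the nodes.

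## 1. Known results and new results

The *mesh norm* of a finite nonempty set $\mathcal C\subset[-1,1]$ is its fill distance
$$\delta_{\mathcal C}=\max_{0\le\theta\le\pi}\ \min_{z\in\mathcal C}|\theta-\arccos z|.$$
Let $\mu$ be a finite positive measure on $[-1,1]$ with infinite support. A *rule of degree $n$* on $\mathcal C$ is a family of weights $w_z\ge0$ such that
$$\sum_{z\in\mathcal C}w_zP(z)=\int P\,d\mu\qquad(P\in\Pi_n),$$
where $\Pi_n$ denotes the real polynomials of degree at most $n$. Throughout, $n\ge2$, and
$$\Delta_n(\mu)=\sup\{\delta:\text{ every }\mathcal C\text{ with }\delta_{\mathcal C}\le\delta\text{ carries a rule of degree }n\}.$$

For a finite positive measure $\sigma$ with infinite support on $\mathbb T=\mathbb R/2\pi\mathbb Z$, define $\Delta_n(\sigma)$ in the same way. Here $\Pi_n$ is replaced by the space $\mathcal T_n$ of real trigonometric polynomials of degree at most $n$, and the mesh norm $\delta(X)$ of $X\subset\mathbb T$ is half its largest gap.

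The *lift* of $\mu$ is the even measure on $\mathbb T$ whose image under $\cos$ is $\mu$. The lift of the Jacobi measure $d\mu^{(\alpha,\beta)}=(1-x)^\alpha(1+x)^\beta dx$ has density proportional to
$$|\sin(\theta/2)|^{2\alpha+1}\,|\cos(\theta/2)|^{2\beta+1}.$$

### Previous work

Mhaskar's theorem [1, Theorem 4.1] is the following. Let $\alpha,\beta>-1$. Suppose that $\pi/(2m)\le\delta_{\mathcal C}\le\pi/m$ and that $\mathcal C$ is *uniform*, meaning that its separation is comparable to its mesh norm. Then $\mathcal C$ carries a rule of degree $am$, where $a>0$ is an unspecified constant depending on $\alpha$, $\beta$ and the uniformity. The weights are comparable to the Christoffel function $\lambda_m(z)$, and an $L^1$ Marcinkiewicz–Zygmund inequality holds on $\Pi_{am}$.

The method comes from Mhaskar, Narcowich and Ward [2] and Narcowich, Petrushev and Ward [3]. Related results for doubling weights, spherical caps and manifolds are due to Mastroianni and Totik [4], Dai and Wang [5], and Filbir and Mhaskar [6]. These results require the product of degree and mesh norm to be sufficiently small, and do not give the best constant.

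The one sharp sufficient condition I know of is due to Cardon [7]. For arc length on the circle, he proved that gaps of at most $\pi/n$ suffice for a nonnegative rule of degree $n$. This gives $\Delta_n=\pi/(2n)$ for the Chebyshev weight $\alpha=\beta=-\frac12$. I know of no earlier determination of the sharp constant for another Jacobi weight, including Lebesgue measure on $[-1,1]$.

The converse question, how large a gap a set carrying a rule can have, is different. See Kunis [8] and the work of Reimer and Yudin discussed there.

### New results

Put $\hat\sigma_k=\int e^{ik\theta}d\sigma$. If $\sigma$ is the lift of $\mu$, these are the Chebyshev moments of $\mu$. Define the Hermitian matrix
$$M_n(\delta)=\Big[\hat\sigma_{j-k}\cos\big((j+k-n)\delta\big)\Big]_{j,k=0}^n .$$

**Theorem A (exact threshold).** The number $\Delta_n(\sigma)$ is the smallest positive zero of $\det M_n(\delta)$, and $0<\Delta_n(\sigma)\le\pi/(2n)$. If $\sigma$ is the lift of $\mu$, then $\Delta_n(\mu)=\Delta_n(\sigma)$. In both settings, every set with mesh norm at most $\Delta_n$ carries a rule of degree $n$.

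For arc length the matrix is diagonal, and we recover Cardon's theorem. For Lebesgue measure on $[-1,1]$ we get, for example, $\cos2\Delta_2=1/3$ and $\cos^2\Delta_3=7/9$.

Let $v_z$ be the $\mu$-measure of the Voronoi cell of $z\in\mathcal C$ in the metric $|\arccos x-\arccos y|$.

**Theorem B (Jacobi weights).** Let $\mu=\mu^{(\alpha,\beta)}$ with $\alpha,\beta\ge-\frac12$, and put $\rho=\alpha+\beta+1$.

1. If $\tau:=\delta_{\mathcal C}\sqrt{n(n+2\rho)}\le\pi/2$, then $\mathcal C$ carries a rule of degree $n$ with
$$w_z\ge e^{-\tau}(\cos\tau)\,v_z\qquad(z\in\mathcal C).$$
In particular, $(n+\rho)\delta_{\mathcal C}\le\pi/2$ suffices.
2. This is sharp to second order:
$$\Delta_n(\mu)=\frac{\pi}{2\,(n+\rho+o(1))}\qquad(n\to\infty).$$

A weight $W$ on $\mathbb T$ is *doubling* if $\int_{2I}W\le L\int_IW$ for some $L$ and all arcs $I$, where $2I$ is the concentric arc of twice the length. The lifts of all Jacobi weights are doubling, as are the weights in Theorem D.

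**Theorem C (weights and norm equivalence).** Suppose that the lift of $\mu$ has a doubling density, and let $0<\varepsilon<1$. Every $\mathcal C$ with $\delta_{\mathcal C}\le(1-\varepsilon)\Delta_n(\mu)$ carries a rule of degree $n$ such that
$$w_z\asymp v_z\quad(z\in\mathcal C),\qquad \sum_{z\in\mathcal C}w_z|P(z)|^p\asymp\int|P|^p\,d\mu\quad(P\in\Pi_n,\ 1\le p<\infty).$$
The constants depend only on $\mu$, $\varepsilon$ and, in the second relation, $p$. The same holds on the circle.

To state the last theorem, put $\kappa(\gamma)=\pi/2$ for $\gamma\ge0$. For $-1<\gamma<0$, let $\kappa(\gamma)$ be the supremum of those $k\ge0$ such that the kernel
$$\frac{\cos\big(t(\xi+\eta)\big)}{|\xi-\eta|^{1+\gamma}}\tag{1}$$
is positive semidefinite on $L^2[-\frac12,\frac12]$ for all $t\in[0,k]$.

**Theorem D (all exponents).** Let
$$d\sigma=g(\theta)\prod_j\Big|\sin\frac{\theta-t_j}2\Big|^{\gamma_j}d\theta,$$
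where $g$ is continuous and positive, the $t_j\in\mathbb T$ are finitely many distinct points (at least one), and $\gamma_j>-1$. Then
$$\lim_{n\to\infty}n\Delta_n(\sigma)=\min_j\kappa(\gamma_j).$$
For $-1<\alpha<-\frac12$ we have $\kappa(2\alpha+1)<\pi/2$, and
$$\pi\sqrt{\frac{\alpha+1}{2\alpha+3}}\le\kappa(2\alpha+1)\le2j_{\alpha,1},\tag{2}$$
where $j_{\alpha,1}$ is the first positive zero of the Bessel function $J_\alpha$.

Thus $n\Delta_n(\mu^{(\alpha,\beta)})\to\pi/2$ **if and only if** $\alpha,\beta\ge-\frac12$. I do not have a closed form for $\kappa(\gamma)$ when $\gamma<0$.

### Comparison with Mhaskar's theorem

For a uniform set with $\delta_{\mathcal C}\asymp1/m$, the Christoffel function estimate in [1, Proposition 4.2(c)] gives $v_z\asymp\lambda_m(z)$. By Theorems C and D, all three conclusions of [1, Theorem 4.1] therefore hold for large $m$ with any
$$a<\frac1\pi\min\{\kappa(2\alpha+1),\kappa(2\beta+1)\}.$$

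For $\alpha,\beta\ge-\frac12$ this means any $a<\frac12$, whatever the parameters and the uniformity. No $a>\frac12$ is possible. Indeed, $\int\prod_{j=1}^n(x-x_j)\,d\mu$ is a nonzero polynomial in the $x_j$. So there are arbitrarily small perturbations of the $n$ Chebyshev nodes, whose mesh norm is $\pi/(2n)$, that carry no rule of degree $n$.

The experiment in [1, §6] uses Lebesgue measure and takes one random angle from each of 1024 equal parts of $[0,\pi]$. Theorem B shows that every outcome carries a rule of degree 511 with strictly positive weights.

## 2. Shifted squares and the proof of Theorem A

As in [1, 2, 7], we start from convex separation. By Farkas' lemma, a linear functional $\Lambda$ on $\mathcal T_n$ is a nonnegative combination of evaluations at a finite set $X$ if and only if $\Lambda(T)\ge0$ whenever $T\ge0$ on $X$.

Call $T$ *$\delta$-admissible* if every closed arc of length $2\delta$ contains a point where $T\ge0$. A polynomial that is nonnegative on a set of mesh norm at most $\delta$ is $\delta$-admissible. Cardon [7] also reduces the problem to a lemma on such polynomials. I claim no priority for this reduction or for the elementary factorization in Lemma 1.

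Let $\mathcal S_n$ be the space of real-valued functions of the form
$$S(\theta)=\sum_{j=0}^ns_je^{i(j-n/2)\theta}.$$
Equivalently, these are the real homogeneous polynomials of degree $n$ in $\cos(\theta/2)$ and $\sin(\theta/2)$. The space is invariant under translation, reflection and differentiation. The product of two of its elements lies in $\mathcal T_n$. Write
$$S^{[\delta]}(\theta)=S(\theta-\delta)S(\theta+\delta).$$
Call $S$ *split* if $S=\prod_{k=1}^n\sqrt2\sin\frac{\theta-c_k}2$ with real $c_k$. In that case
$$S^{[\delta]}(\theta)=\prod_{k=1}^n\big(\cos\delta-\cos(\theta-c_k)\big).\tag{3}$$
Let $\mathcal K_n(\delta)$ be the convex cone generated by the products (3).

**Lemma 1.**

(a) For $S\in\mathcal S_n$ and $\delta>0$, the polynomial $S^{[\delta]}$ is $\delta$-admissible.

(b) For $0<\delta<\pi/2$, every $\delta$-admissible $T\in\mathcal T_n$ lies in $\mathcal K_n(\delta)$.

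*Proof.* (a) Suppose that $S^{[\delta]}<0$ on $[a-\delta,a+\delta]$. Then $S$ has no zero on $[a-2\delta,a+2\delta]$. It therefore has constant sign there, so $S^{[\delta]}(a)>0$, a contradiction.

(b) Let $T\ne0$. Each component $(a,b)$ of $\{T<0\}$ has length at most $2\delta$. Attach to it the factor
$$\cos\frac{b-a}2-\cos\Big(\theta-\frac{a+b}2\Big),$$
which has simple zeros at $a$ and $b$ and is negative exactly on $(a,b)$. A common endpoint of two components is a multiple zero of $T$. Hence the product of these factors divides $T$, and the quotient is a nonnegative trigonometric polynomial.

By the Fejér–Riesz theorem, the quotient is a positive constant times a product of factors $t-\cos(\theta-c)$ with $t\ge1$. So $T$ is a positive multiple of a product of $n$ factors, each equal to $1$ or to $t-\cos(\theta-c)$ with $t\ge\cos\delta$.

With $e_c=\cos\delta-\cos(\theta-c)$ we have
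$$1=\frac{e_0+e_\pi}{2\cos\delta},\qquad t-\cos(\theta-c)=e_c+(t-\cos\delta)\cdot1.\tag{4}$$
Expanding the product gives $T\in\mathcal K_n(\delta)$. ∎

Combining Lemma 1(b) with Farkas' lemma gives the following.

**Lemma 2.** Let $0<\delta<\pi/2$, and let $\Lambda$ be a linear functional on $\mathcal T_n$ with $\Lambda(S^{[\delta]})\ge0$ for all split $S$. Then, for every finite $X$ with $\delta(X)\le\delta$, the functional $\Lambda$ is a nonnegative combination of evaluations at $X$.

Now put $\|S\|^2=\int S^2d\sigma$, and define the quadratic form
$$Q_\delta(S)=\int S^{[\delta]}\,d\sigma\qquad(S\in\mathcal S_n).$$
For arbitrary complex $s_j$, write $F=\sum_js_je^{i(j-n/2)\theta}=S_1+iS_2$ with $S_1,S_2\in\mathcal S_n$. Then
$$Q_\delta(S_1)+Q_\delta(S_2)=\operatorname{Re}\int F(\theta-\delta)\overline{F(\theta+\delta)}\,d\sigma=\sum_{j,k}s_j\bar s_k\,M_n(\delta)_{jk}.$$
So $Q_\delta$ is positive definite, or semidefinite, exactly when $M_n(\delta)$ is.

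**Proof of Theorem A.** Write $\Delta=\Delta_n(\sigma)$.

*Step 1: a criterion.* If $0<\delta<\pi/2$ and $Q_\delta\ge0$, then by Lemma 2 every $X$ with $\delta(X)\le\delta$ carries a rule. Since $Q_0$ is positive definite, it follows that $\Delta>0$.

Conversely, let $0<\delta<\Delta$ and $S\in\mathcal S_n$. By Lemma 1(a) and compactness, $\{S^{[\delta]}\ge0\}$ contains a finite set of mesh norm less than $\Delta$. A rule on this set shows that $Q_\delta(S)\ge0$.

In particular, $M_n(\delta)_{00}=\hat\sigma_0\cos n\delta\ge0$ for all $0\le\delta<\Delta$. Hence $\Delta\le\pi/(2n)\le\pi/4$. By continuity $Q_\Delta\ge0$, so the supremum defining $\Delta$ is attained. We have proved that
$$Q_\delta\ge0\iff\delta\le\Delta\qquad(0<\delta<\pi/2).\tag{5}$$

*Step 2: the determinant.* By (5) and continuity, $M_n(\Delta)$ is singular.

For a split $S$, expand
$$H(t):=\int\prod_{k=1}^n\big(t-\cos(\theta-c_k)\big)\,d\sigma=\sum_{k=0}^na_k\,(t-\cos\Delta)^k.\tag{6}$$
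Each $a_k$ is a sum of integrals of products of at most $n$ factors $\cos\Delta-\cos(\theta-c)$. By (4), these products lie in $\mathcal K_n(\Delta)$. Hence $a_k\ge0$ for all $k$, and $a_n=\sigma(\mathbb T)>0$.

For $0<\delta<\Delta$ it follows that $Q_\delta(S)=H(\cos\delta)>0$. So every nonzero element of $\mathcal K_n(\delta)$ has positive integral. By Lemma 1, this applies to $S^{[\delta]}$ for every nonzero $S\in\mathcal S_n$. Thus $M_n(\delta)$ is positive definite for $\delta<\Delta$, and $\Delta$ is the first zero of the determinant.

*Step 3: the interval.* Let $\sigma$ be the lift of $\mu$. Given $\mathcal C$, the set $X=\{\pm\arccos z:z\in\mathcal C\}$ has $\delta(X)=\delta_{\mathcal C}$, and a rule on $X$ projects to a rule on $\mathcal C$. So every $\mathcal C$ with $\delta_{\mathcal C}\le\Delta$ carries a rule.

Conversely, let $0<\delta<\Delta_n(\mu)$. If $S$ is even or odd, then $S^{[\delta]}(\theta)=P(\cos\theta)$ with $P\in\Pi_n$. By Lemma 1(a), $P\ge0$ on some finite $\mathcal C$ with $\delta_{\mathcal C}<\Delta_n(\mu)$. Hence $Q_\delta(S)\ge0$.

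The form $Q_\delta$ is invariant under reflection, so even and odd functions are orthogonal for it. Thus $Q_\delta\ge0$ for all $0<\delta<\Delta_n(\mu)$, and (5) gives $\Delta_n(\mu)\le\Delta$. ∎

From now on we work on the circle. For $X\subset\mathbb T$, let $x(\theta)$ be a measurable choice of a nearest node to $\theta$. Let $\nu=\sum_xv_x\delta_x$ be the image of $\sigma$ under $\theta\mapsto x(\theta)$. The projection in Step 3 adds the weights at $\pm\arccos z$, and it adds their Voronoi masses. So the estimates proved below pass to the interval.

## 3. Two lower bounds for the quadratic form

Define the Bernstein constant
$$B=B_n(\sigma)=\max_{0\ne S\in\mathcal S_n}\frac{\|S'\|}{\|S\|}.$$
Taylor's series and Minkowski's inequality give, for every measurable $t(\theta)$ with $|t(\theta)|\le h$,
$$\Big(\int S\big(\theta+t(\theta)\big)^2d\sigma\Big)^{1/2}\le\sum_{k\ge0}\frac{h^k}{k!}\|S^{(k)}\|\le e^{hB}\|S\|.\tag{7}$$

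**Lemma 3.** If $0\le2\delta B\le\pi/2$, then for all $S\in\mathcal S_n$,
$$Q_\delta(S)\ge\cos(2\delta B)\,\|S(\cdot-\delta)\|\,\|S(\cdot+\delta)\|.$$
Consequently $\Delta_n(\sigma)\ge\pi/(4B)$.

*Proof.* For $S\neq0$, the curve $u(t)=S(\cdot+t)/\|S(\cdot+t)\|$ lies on the unit sphere of $\mathcal S_n$. Its speed is at most $\|S'(\cdot+t)\|/\|S(\cdot+t)\|\le B$. So the angle between $u(-\delta)$ and $u(\delta)$ is at most $2\delta B$, which is the stated inequality. The last assertion follows from (5). ∎

The next bound holds up to the true threshold.

**Lemma 4.** Let $\Delta=\Delta_n(\sigma)$, $0<\varepsilon<1$ and $0\le\delta\le(1-\varepsilon)\Delta$. For every split $S$,
$$Q_\delta(S)\ge\varepsilon^{2B^2\Delta^2}\|S\|^2.$$

*Proof.* With $H$ as in (6), we have $H(1)=\|S\|^2$. The polynomial
$$G(s)=\frac{H\big(\cos\Delta+s(1-\cos\Delta)\big)}{H(1)}$$
has nonnegative coefficients with sum $1$. The weighted arithmetic–geometric mean inequality therefore gives $G(s)\ge s^{G'(1)}$ for $s>0$.

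Comparing the coefficients of $t^2$ in $H(\cos t)=Q_t(S)$ yields
$$H'(1)=2\int\big(S'^2-SS''\big)\,d\sigma\le4B^2\|S\|^2.$$
Hence $G'(1)\le4B^2(1-\cos\Delta)\le2B^2\Delta^2$.

By concavity of the cosine, $\cos\delta\ge\cos\Delta+\varepsilon(1-\cos\Delta)$. Since $G$ is increasing on $[0,\infty)$,
$$Q_\delta(S)\ge G(\varepsilon)\|S\|^2\ge\varepsilon^{2B^2\Delta^2}\|S\|^2.\qquad∎$$

## 4. Proof of Theorem B

### The Bernstein constant

For now let $\alpha,\beta>-1$. Put $\gamma_1=2\alpha+1$ and $\gamma_2=2\beta+1$, so that $\rho=(\gamma_1+\gamma_2)/2$. Write $s=\sin(\theta/2)$, $c=\cos(\theta/2)$ and $W=|s|^{\gamma_1}|c|^{\gamma_2}$.

The even and odd parts of $S\in\mathcal S_n$ are orthogonal, and so are their derivatives. To bound $B$ we may therefore assume that $S$ is even or odd. Then
$$S=uf,\qquad u=s^{e_1}c^{e_2},\qquad f=p(\cos\theta),$$
where $e_1,e_2\in\{0,1\}$, $e=(e_1+e_2)/2$, the number $d=n/2-e$ is an integer, and $p\in\Pi_d$.

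On $(0,\pi)$, direct differentiation gives
$$S'^2W=u^2f'^2W+(uu'Wf^2)'-u\,(Wu')'f^2$$
and, using $e_i^2=e_i$,
$$\frac{(Wu')'}{Wu}=\frac{e_1\gamma_1}{4s^2}+\frac{e_2\gamma_2}{4c^2}-e(e+\rho).$$
The function $uu'W$ tends to zero at both endpoints, because $uu'$ is smooth and vanishes there, and $\gamma_i>-1$.

Under $x=\cos\theta$, the measure $u^2W\,d\theta$ becomes a multiple of $\mu^{(\alpha+e_1,\beta+e_2)}$, and $f'^2=(1-x^2)p'(x)^2$. Expand $p$ in the corresponding Jacobi polynomials. Their differential equation has eigenvalues $k(k+\rho+2e)$, so
$$\int_0^\pi u^2f'^2W\le d(d+\rho+2e)\int_0^\pi S^2W.$$
Since $d(d+\rho+2e)+e(e+\rho)=n(n+2\rho)/4$, we obtain
$$\int_0^\pi S'^2W\le\frac{n(n+2\rho)}4\int_0^\pi S^2W-\frac14\int_0^\pi\Big(\frac{e_1\gamma_1}{s^2}+\frac{e_2\gamma_2}{c^2}\Big)S^2W.\tag{8}$$

For the rest of this section let $\alpha,\beta\ge-\frac12$. Then the last integral is nonnegative, so $2B\le\sqrt{n(n+2\rho)}$.

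### Part 1

Let $\delta=\delta(X)$, so that $2\delta B\le\tau\le\pi/2$. Apply the Cauchy–Schwarz inequality, and then (7) to $S(\cdot\pm\delta)$. This gives
$$\Big|\int S^{[\delta]}d\nu\Big|\le e^{\tau}\,\|S(\cdot-\delta)\|\,\|S(\cdot+\delta)\|.$$
By Lemma 3, the signed measure $\sigma-e^{-\tau}(\cos\tau)\,\nu$ has nonnegative integral against every $S^{[\delta]}$. Lemma 2 represents it on $\mathcal T_n$ by nonnegative weights on $X$. Adding back $e^{-\tau}(\cos\tau)\,\nu$ proves Part 1. The device of subtracting a discrete measure to bound the weights from below comes from [3], and is also used in [1].

### Part 2

Write $\Delta_n=\pi/(2(n+b_n))$. Theorem A and Part 1 give $0\le b_n\le\rho$. Let $b=\liminf b_n$. We must show that $b\ge\rho$.

Fix a complex polynomial $f(z)=\sum_jf_jz^j$. Test $M_n(\Delta_n)\ge0$ on its coefficient vector, padded with zeros:
$$\sum_{j,k}f_j\bar f_k\,\hat\sigma_{j-k}\sin\big((b_n+j+k)\Delta_n\big)\ge0.$$
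Divide by $\Delta_n$ and pass to the limit along a subsequence on which $b_n\to b$. With $z=e^{i\theta}$, the result is
$$\int_{\mathbb T}\Big(b|f|^2+2\operatorname{Re}\big(zf'(z)\overline{f(z)}\big)\Big)W\,d\theta\ge0.\tag{9}$$
By Taylor approximation, (9) holds for every $f$ analytic in a neighbourhood of the closed disc.

Fix $0<t<1$ and put $a_i=t\gamma_i/2$. For $0<r<1$ take
$$f(z)=(1-rz)^{-a_1}(1+rz)^{-a_2}.$$
Let $P_r(\theta)=1+2\operatorname{Re}\frac{rz}{1-rz}$ be the Poisson kernel. Then (9) becomes
$$(t\rho-b)\int|f|^2W\le\int\big(a_1P_r(\theta)+a_2P_r(\theta-\pi)\big)|f|^2W.\tag{10}$$

The integral on the left is bounded below independently of $r$, since $|1\pm rz|\le2$. Since $|1\pm z|\le2|1\pm rz|$, we also have $|f|^2W\le CW^{1-t}$. The function $W^{1-t}$ is continuous. It vanishes at $0$ if $a_1>0$, and at $\pi$ if $a_2>0$. So the right side of (10) tends to $0$ as $r\to1$.

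Therefore $b\ge t\rho$. Letting $t\to1$ completes the proof. ∎

## 5. Proof of Theorem C

Let $d\sigma=W\,d\theta$ be doubling. We use two known facts.

* **Weighted Bernstein inequality** (Mastroianni and Totik [4]). For $1\le p<\infty$ and $T\in\mathcal T_n$,
$$\|T'\|_{L^p(\sigma)}\le C(W,p)\,n\,\|T\|_{L^p(\sigma)}.$$
* **M. Riesz's lemma** (see [9, §5.1]). If $U\in\mathcal T_N$ has maximal modulus at $\theta_0$, then $|U(\theta_0+t)|\ge\|U\|_\infty\cos Nt$ for $|t|\le\pi/(2N)$.

Apply the first with $p=2$ to $S\cos(n\theta/2)$ and $S\sin(n\theta/2)$, and add the squares. This gives $B\le Kn$ with $K=K(W)$. Writing $\Delta=\Delta_n(\sigma)$, Lemma 3 and Theorem A give
$$\frac{\pi}{4Kn}\le\Delta\le\frac\pi{2n},\qquad B\Delta\le\frac{\pi K}2.\tag{11}$$
Let $\delta(X)\le(1-\varepsilon)\Delta$, and put $\delta_1=(1-\varepsilon/2)\Delta$. Constants below depend only on $W$, $\varepsilon$ and $p$.

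*Step 1: subtract the Voronoi measure.* By (7) and the Cauchy–Schwarz inequality,
$$\Big|\int S^{[\delta_1]}d\nu\Big|\le e^{4B\Delta}\|S\|^2.$$
Put
$$c_0=(\varepsilon/2)^{2B^2\Delta^2}e^{-4B\Delta},\qquad\Lambda=\sigma-c_0\nu.$$
By (11), $c_0\asymp1$. By Lemma 4, $\Lambda(S^{[\delta_1]})\ge0$ for every split $S$. So Lemma 2 gives, for each $Y\subset X$ with $\delta(Y)\le\delta_1$, weights $u^Y_x\ge0$ supported on $Y$ that represent $\Lambda$ on $\mathcal T_n$.

*Step 2: a localized kernel.* Fix a positive integer $r$ with $4^r>L$, where $L$ is the doubling constant. Put $N=\lfloor\varepsilon n/(2r)\rfloor+1$ and
$$J(\theta)=\Big(\frac{\sin(N\theta/2)}{N\sin(\theta/2)}\Big)^{2r}.$$
This is an even trigonometric polynomial of degree at most $\varepsilon n/2$. It satisfies $0\le J\le J(0)=1$, and $J(\theta)\le C(1+n|\theta|)^{-2r}$ for $|\theta|\le\pi$. Splitting the integral into dyadic ranges of distance from $y$ and using the doubling property gives
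$$\int J(\theta-y)\,d\sigma(\theta)\le C\,\sigma\big([y-\tfrac1n,y+\tfrac1n]\big).$$

Partition $\mathbb T$ into equal arcs $A$ of length between $\varepsilon\Delta/4$ and $\varepsilon\Delta/2$. By (11) and the doubling property,
$$\int J(\theta-y)\,d\sigma(\theta)\le C\sigma(A)\qquad\text{whenever }\operatorname{dist}(y,A)\le\Delta.\tag{12}$$

*Step 3: random thinning.* In each $A$ choose a random point $\theta_A$ with law $\sigma|_A/\sigma(A)$. Put $y_A=x(\theta_A)$, and let $Y$ be the set of all the $y_A$. Every outcome satisfies $\delta(Y)\le\delta(X)+\varepsilon\Delta/2\le\delta_1$. For every function $h$ on $X$,
$$\mathbb E\sum_A\sigma(A)h(y_A)=\sum_{x\in X}v_xh(x).\tag{13}$$

Since $J\ge0$ and $J(0)=1$, we have
$$u_x^Y\le\Lambda\big(J(\cdot-x)\big)\le\int J(\theta-x)\,d\sigma(\theta).$$
By (12), it follows that $u^Y_x\le C\sum_A\sigma(A)\mathbf 1_{\{y_A=x\}}$. By (13), $\mathbb Eu_x^Y\le Cv_x$. The weights
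$$w_x=c_0v_x+\mathbb Eu^Y_x$$
therefore form a rule of degree $n$ with $w_x\asymp v_x$.

*Step 4: norm equivalence.* Let $T\in\mathcal T_n$. The argument for (7), now with the $L^p$ Bernstein inequality, gives
$$\sum_xv_x|T(x)|^p=\int|T(x(\theta))|^pd\sigma\le C\int|T|^pd\sigma.$$

For the reverse inequality, fix $\theta$ and consider $U=T\cdot J(\cdot-\theta)$. Its degree is at most $(1+\varepsilon/2)n$, and
$$(1+\varepsilon/2)\,n\,\delta(Y)\le(1-\varepsilon^2/4)\frac\pi2.$$
Riesz's lemma gives $|T(\theta)|\le\|U\|_\infty\le C\max_Y|U|$. Since $J^p\le J$,
$$|T(\theta)|^p\le C\sum_A|T(y_A)|^pJ(y_A-\theta).$$
Integrate with respect to $\sigma$, use (12), and take expectations using (13). This gives
$$\int|T|^pd\sigma\le C\sum_xv_x|T(x)|^p.$$
Since $w_x\asymp v_x$, the proof is complete. ∎

## 6. Proof of Theorem D

Write $d\sigma=W\,d\theta$. Let $\mathcal F$ be the class of real-valued functions
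$$F(x)=\int\varphi(\xi)e^{ix\xi}\,d\xi,\qquad\varphi\in C_c^\infty(-\tfrac12,\tfrac12).$$
These are Schwartz functions. For $-1<\gamma<0$ put
$$q_t(F)=\int_{\mathbb R}F(x-t)F(x+t)\,|x|^\gamma dx.$$

The Fourier transform of $|x|^\gamma$ is $c_\gamma|\xi|^{-1-\gamma}$ with $c_\gamma>0$. So, even for complex-valued $F$ of the above form,
$$\operatorname{Re}\int F(x-t)\overline{F(x+t)}\,|x|^\gamma dx=c_\gamma\iint\varphi(\xi)\overline{\varphi(\eta)}\,\frac{\cos(t(\xi+\eta))}{|\xi-\eta|^{1+\gamma}}\,d\xi\,d\eta.$$
The kernel (1) defines a bounded operator on $L^2[-\frac12,\frac12]$. Splitting $F$ into real and imaginary parts and using density, we see that this kernel is positive semidefinite if and only if $q_t\ge0$ on $\mathcal F$.

### The upper limit

If $\gamma_j\ge0$, then $\limsup n\Delta_n\le\kappa(\gamma_j)$ by Theorem A. Suppose that $\gamma=\gamma_j<0$, and rotate so that $t_j=0$. Let $0\le t<\limsup n\Delta_n$. Then $Q_{t/n}\ge0$ on $\mathcal S_n$ for infinitely many $n$.

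For $F\in\mathcal F$, Poisson summation shows that
$$S_n(\theta)=\sum_{k\in\mathbb Z}(-1)^{nk}F\big(n(\theta+2\pi k)\big)$$
belongs to $\mathcal S_n$. For $|\theta|\le3\pi/2$ we have $S_n(\theta)=F(n\theta)+O(n^{-2})$. Outside any fixed neighbourhood of $0$ we have $F(n\theta)=O(n^{-2})$. Also, $W(\theta)/|\theta|^\gamma\to c>0$ as $\theta\to0$.

The substitution $x=n\theta$ and dominated convergence now give
$$n^{1+\gamma}Q_{t/n}(S_n)\longrightarrow c\,q_t(F).$$
So $q_t\ge0$ for all such $t$, and $\limsup n\Delta_n\le\kappa(\gamma_j)$.

### The lower limit

Fix $0<t<\min_j\kappa(\gamma_j)$. We build a model weight for each singularity, glue the models together, and remove the error with Lemma 4.

*Model weights.* For each $j$ we construct weights $U_j$ and $U_{j,n}$ on $\mathbb T$ with three properties:

1. $U_j/|\sin((\theta-t_j)/2)|^{\gamma_j}$ extends to a positive continuous function.
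2. $U_{j,n}/U_j\to1$ uniformly.
3. For each fixed $d$ and all large $n$, $\int S^{[t/n]}U_{j,n}\,d\theta\ge0$ for every $S\in\mathcal S_{n+d}$.

By rotation we may assume that $t_j=0$. Write $\gamma=\gamma_j$.

If $\gamma\ge0$, take $U_{j,n}=U_j=|\sin(\theta/2)|^\gamma$. Property 3 follows from Theorem B and (5), because $t<\pi/2$.

If $\gamma<0$, choose an everywhere positive $G\in\mathcal F$. For example, take $G=G_0^2*G_0^2$, where $0\ne G_0\in\mathcal F$ has spectrum in $(-\frac14,\frac14)$. Set
$$U_{j,n}(\theta)=\sum_{k\in\mathbb Z}G^{[t/n]}(\theta+2\pi k)\,|\theta+2\pi k|^\gamma,$$
and define $U_j$ in the same way with $G^2$ in place of $G^{[t/n]}$. Properties 1 and 2 follow after dividing by $|\theta|^\gamma$, since $G$ is a positive Schwartz function and $|\theta+2\pi k|^\gamma/|\theta|^\gamma\le1$ for $0<|\theta|\le\pi$.

For Property 3, put $N=n+d+1$. The function $F(x)=(SG)(x/N)$ lies in $\mathcal F$, and
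$$\int_{\mathbb T}S^{[t/n]}U_{j,n}\,d\theta=N^{-1-\gamma}\,q_{Nt/n}(F).$$
This is nonnegative once $Nt/n<\kappa(\gamma)$.

*Gluing.* Choose a positive integer $r$ with $2r>\max_j\gamma_j$, and put
$$Z_j(\theta)=\prod_{i\ne j}\sin^{2r}\frac{\theta-t_i}2.$$
By Property 1, the function $h=\sum_jZ_jU_j/W$ extends to a positive continuous function on $\mathbb T$. Given $0<\eta\le\frac12$, choose a positive trigonometric polynomial $P$ with $|Ph-1|\le\eta/2$. Set
$$W_n=P\sum_jZ_jU_{j,n}.$$
By Property 2, $|W_n-W|\le\eta W$ for large $n$.

Let $d$ bound the degrees of the polynomials $PZ_j$. For $S\in\mathcal S_n$, the polynomial $PZ_jS^{[t/n]}$ is $(t/n)$-admissible, so it lies in $\mathcal K_{n+d}(t/n)$ by Lemma 1. Property 3 then gives $\int S^{[t/n]}W_n\ge0$. By (5), $\Delta_n(W_n\,d\theta)\ge t/n$ for large $n$.

*Removing the error.* Since $\frac12W\le W_n\le\frac32W$ and $W$ is doubling, $B_n(W_n\,d\theta)\le\sqrt3\,Kn$, with $K$ as in Section 5. Fix $0<\varepsilon<1$, and put $\delta=(1-\varepsilon)t/n$. For every split $S$, Lemma 4 and (7) give
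$$\int S^{[\delta]}W_n\ge c\int S^2W_n,\qquad\int|S^{[\delta]}|\,W_n\le C\int S^2W_n,$$
where $c,C>0$ do not depend on $n$ or $\eta$. Since $|W-W_n|\le2\eta W_n$,
$$\int S^{[\delta]}W\ge(c-2\eta C)\int S^2W_n.$$
Choose $\eta\le c/(2C)$. Lemma 2 gives $\Delta_n(\sigma)\ge(1-\varepsilon)t/n$ for all large $n$. As $\varepsilon$ and $t$ were arbitrary, the limit formula follows.

### Strict inequality for negative exponents

Let $-1<\gamma<0$. Test the kernel (1), with $t=\pi/2$, on
$$\varphi=h^{-1}\big(\mathbf 1_{[1/2-h,\,1/2]}-\mathbf 1_{[-1/2,\,-1/2+h]}\big).$$
On the two diagonal squares the cosine is $O(h)$. Their contribution is therefore $O(h\cdot h^{-2}\cdot h^{1-\gamma})=O(h^{-\gamma})$, which tends to $0$ with $h$. The total contribution of the two off-diagonal squares tends to $-2$.

So the form is negative for some small $h$. By continuity it remains negative for $t$ slightly below $\pi/2$. Hence $\kappa(\gamma)<\pi/2$.

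### The bounds (2)

Let $-1<\alpha<-\frac12$ and $\gamma=2\alpha+1$. By the limit formula, $\kappa(\gamma)=\lim n\Delta_n(\mu^{(\alpha,-1/2)})$.

For the lower bound, use (8) with $\gamma_1=\gamma$ and $\gamma_2=0$. The last term is present only if $e_1=1$. In that case put $\beta'=e_2-\frac12$. Let $R$ be the Jacobi polynomial $P^{(\alpha,\beta')}_{d+1}$, and let $x_*$ be its largest zero. Gauss quadrature at the zeros of $R$ gives the first inequality in
$$\frac{\int_0^\pi S^2s^{-2}W}{\int_0^\pi S^2W}=\frac{2\int p^2\,d\mu^{(\alpha,\beta')}}{\int(1-x)p^2\,d\mu^{(\alpha,\beta')}}\le\frac2{1-x_*}\le\frac{2R'(1)}{R(1)}=\frac{(d+1)(d+\alpha+\beta'+2)}{\alpha+1}.$$
Consequently,
$$B^2\le\frac{n^2}4\Big(1+\frac{|\gamma|}{4(\alpha+1)}+o(1)\Big)=\frac{n^2}{16}\Big(\frac{2\alpha+3}{\alpha+1}+o(1)\Big).$$
Lemma 3 now gives the lower bound in (2).

For the upper bound we use the classical Gauss-node test polynomial. Let $R=P_k^{(\alpha,-1/2)}$, with largest zero $\cos\theta_k$. The polynomial
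$$\frac{R(x)^2}{\cos\theta_k-x}$$
has degree $2k-1$, and its integral is zero by orthogonality. It is strictly positive on every finite $\mathcal C\subset[-1,\cos\theta_k)$ that avoids the zeros of $R$. Such a set carries no rule of degree $2k-1$, and its mesh norm can be arbitrarily close to $\theta_k$.

Hence $\Delta_{2k-1}\le\theta_k$. Since $k\theta_k\to j_{\alpha,1}$ by [10, Theorem 8.1.2], we get $\kappa(\gamma)\le2j_{\alpha,1}$. ∎

## References

1. H. N. Mhaskar, *Polynomial operators and local smoothness classes on the unit interval, II*, arXiv:0811.2594.
2. H. N. Mhaskar, F. J. Narcowich and J. D. Ward, *Spherical Marcinkiewicz–Zygmund inequalities and positive quadrature*, Math. Comp. 70 (2001), 1113–1130.
3. F. J. Narcowich, P. Petrushev and J. D. Ward, *Localized tight frames on spheres*, SIAM J. Math. Anal. 38 (2006), 574–594.
4. G. Mastroianni and V. Totik, *Weighted polynomial inequalities with doubling and $A_\infty$ weights*, Constr. Approx. 16 (2000), 37–71.
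5. F. Dai and H. Wang, *Positive cubature formulas and Marcinkiewicz–Zygmund inequalities on spherical caps*, arXiv:math/0703768.
6. F. Filbir and H. N. Mhaskar, *Marcinkiewicz–Zygmund measures on manifolds*, arXiv:1006.5123.
7. D. A. Cardon, *Positive defect for entire functions with a prescribed Laguerre–Pólya real part*, arXiv:2612.00388.
8. S. Kunis, *Positive quadrature and mobile sampling of multivariate trigonometric polynomials*, arXiv:2608.11915.
9. P. Borwein and T. Erdélyi, *Polynomials and Polynomial Inequalities*, Springer, 1995.
10. G. Szegő, *Orthogonal Polynomials*, 4th ed., American Mathematical Society, 1975.
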